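\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Gr}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\lad}{\mathfrak{l}}
\newcommand{\expo}{\mathfrak{c}}
\newcommand{\std}[1]{\mathfrak{z}(#1)}
\newcommand{\lshft}[1]{\overset{\leftarrow}{#1}}
\newcommand{\sdp}{\rtimes}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\JH}{\operatorname{JH}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tp}{\operatorname{top}}

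\numberwithin{equation}{section}

\begin{document}

\title[A sum formula and irreducibility of parabolic induction]{A sum formula and irreducibility of parabolic induction for classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be an irreducible representation of a $p$-adic general linear group and $\sigma$ an irreducible supercuspidal
representation of a classical group. We give a necessary and sufficient condition for the irreducibility of $\pi\rtimes\sigma$,
assuming only that the multisegment of $\pi$ does not contain a segment of non-zero exponent together with its conjugate dual.
The condition is that the support of $\pi$ avoids the reducibility points of $\sigma$ and that the class of $\pi$ satisfies
an explicit differential equation of order two. We also show that the condition of Lapid and Tadi\'c is always necessary,
and that it is sufficient for a class of multisegments which contains both cases of their theorem.
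\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper is concerned with the irreducibility of representations of classical $p$-adic groups that are induced from a maximal parabolic subgroup.
Representations are complex, smooth and of finite length, except for the families of \S\ref{sec: sum}.

Let $\sigma$ be an irreducible supercuspidal representation of a symplectic, orthogonal or unitary group over a non-archimedean local field $F$ of characteristic $0$.
Let $E$ be $F$, or its relevant quadratic extension in the unitary case.
We write $\Irr\GL$ for the set of irreducible representations of the groups $\GL_n(E)$, and $\tilde\pi$ for the conjugate dual of $\pi\in\Irr\GL$.
Let $S_\sigma$ be the set of supercuspidal $\rho\in\Irr\GL$ for which the normalized induction $\rho\sdp\sigma$ is reducible.
If $\pi=Z(\m)$ in the Zelevinsky classification, put $\pi_+=Z(\m_{>0})$, where $\m_{>0}$ consists of the segments of $\m$ with positive exponent.
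The symbols $\tilde\pi_+$ and $\tilde\m_{>0}$ stand for $(\tilde\pi)_+$ and $(\tilde\m)_{>0}$.

Lapid and Tadi\'c proved that $\pi\sdp\sigma$ is reducible whenever the supercuspidal support $\supp\pi$ meets $S_\sigma$ \cite[Theorem 1.1]{LT}.
For the other $\pi$, they showed that $\pi\sdp\sigma$ is irreducible if and only if $\pi_+\times\tilde\pi_+$ is, in two cases \cite[Theorem 1.2]{LT}:
when $\pi$ is a ladder representation, and when $\pi$ is supported on the line $\rho[\Z]$ of some $\rho\in S_\sigma$ of exponent $0$, $\frac12$ or $1$.
They asked whether this condition is always necessary. They also asked for a description of all $\pi$ with $\pi\sdp\sigma$ irreducible,
and singled out the case $\pi=\pi_+$.

To state our answer, recall that the Grothendieck ring $\Gr$ of the general linear groups is the polynomial ring in the classes $x_\Delta$
of the representations $Z(\Delta)$, where $\Delta$ ranges over the segments. For $\n=\Delta_1+\dots+\Delta_k$ put $x^\n=\prod x_{\Delta_i}$.
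Let $f\mapsto\bar f$ be the projection of $\Gr$ onto the polynomial ring $\bar\Gr=\Gr/(x_\Delta-x_{\tilde\Delta})$.
Put $\epsilon(\Delta,\Delta')=1$ if $\Delta$ precedes $\Delta'$ (written $\Delta\prec\Delta'$), $\epsilon(\Delta,\Delta')=-1$ if $\Delta'\prec\Delta$,
and $\epsilon(\Delta,\Delta')=0$ otherwise. Define a linear map $D:\Gr\to\bar\Gr$ by
\begin{equation}\label{eq: D}
D(x^\n)=\sum_{i<j}\epsilon(\tilde\Delta_i,\Delta_j)\,\bar x^{\n_{ij}}-\kappa(\n)\,\bar x^\n .
\end{equation}
Here $\n_{ij}$ is obtained from $\n$ by replacing $\Delta_i,\Delta_j$ with $\tilde\Delta_i\cup\Delta_j$, $\tilde\Delta_i\cap\Delta_j$, and
\[
\kappa(\n)=\#\{i\le j:\lshft{\Delta}_j\prec\tilde\Delta_i\}-\#\{i<j:\Delta_j\prec\tilde\Delta_i\},
\]
where the arrow denotes the shift by $-1$. Thus $D$ is a differential operator of order two.
We call $\pi\in\Irr\GL$ \emph{harmonic} if $D\pi\in\Z\,\bar\pi$. Our main result is the following.

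\begin{theorem}\label{thm: main}
Let $\pi=Z(\m)$ with $\supp\pi\cap S_\sigma=\emptyset$. If $\pi\sdp\sigma$ is irreducible then $\pi$ is harmonic.
The converse holds provided that $\m_{>0}$ and $\tilde\m_{>0}$ have no segment in common.
\end{theorem}

Harmonicity involves nothing but the expansion $\pi=\sum c_\n x^\n$ in standard modules of the general linear group.
In particular, the theorem settles the case $\pi=\pi_+$. In that case $\pi\sdp\sigma$ is irreducible if and only if $\supp\pi\cap S_\sigma=\emptyset$ and
\begin{equation}\label{eq: positive}
\sum_\n c_\n\sum_{i<j:\ \tilde\Delta_i\prec\Delta_j}\bar x^{\n_{ij}}=0.
\end{equation}

For many $\m$ the equation can be analyzed without knowing the coefficients $c_\n$.
Suppose that $\m$ is supported on a \emph{self-dual line}, that is, on $\rho[\Z]$ with $\tilde\rho\in\rho[\Z]$.
(By \cite[Proposition 6.6]{LT} this is the essential case.) Write $b(\Delta)$ for the beginning of $\Delta$.
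We say that $\m$ is \emph{locally a ladder} if the following holds for $\n=\m$ and for $\n=\tilde\m$:
for every segment $\Delta$ of $\n$ with non-negative exponent, the segments $\Delta'$ of $\n$ (with their multiplicities) such that
\[
b(\Delta')\ge b(\Delta)\quad\text{and}\quad\widetilde{b(\Delta)}[1]\in\Delta'
\]
form a ladder, possibly empty.

\begin{theorem}\label{thm: local}
Let $\pi=Z(\m)$.
\begin{enumerate}
\item If $\pi\sdp\sigma$ is irreducible then so is $\pi_+\times\tilde\pi_+$. (Here $\sigma$ may be any irreducible representation.)
\item The converse holds if $\supp\pi\cap S_\sigma=\emptyset$ and $\m$ is locally a ladder.
\end{enumerate}
\end{theorem}

The first part answers the first question above. The second part contains both cases of \cite[Theorem 1.2]{LT}.
Indeed, every part of a ladder is a ladder, and in the other case there is no $\Delta'$ as above.
For multisegments in general position with respect to their duals, the answer is purely combinatorial.

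\begin{theorem}\label{thm: comb}
Suppose that $\m$ is supported on a self-dual line, that $\supp\m\cap S_\sigma=\emptyset$, and that no segment of $\m$ has the same beginning as a segment of $\tilde\m$.
Then $Z(\m)\sdp\sigma$ is irreducible if and only if $\m$ is locally a ladder and no segment of $\m_{>0}$ is linked to a segment of $\tilde\m_{>0}$.
\end{theorem}

The proviso in Theorem \ref{thm: main} cannot be dropped (Remark \ref{rem: Leclerc}).
For an arbitrary $\pi$, Theorem \ref{thm: general} removes from the problem all segments whose exponents exceed, in absolute value, those of the common segments.
When there are common segments and $\m$ is not locally a ladder, this reduction and Proposition \ref{prop: halves} are all that we can offer,
and the problem remains open in general.

Sections \ref{sec: GL} and \ref{sec: classical} fix the notation and collect what we need about general linear and classical groups.
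The first part of Theorem \ref{thm: local} is proved in \S\ref{sec: red}.
In \S\ref{sec: sum} we show that $D$ computes the Jantzen sum of the standard intertwining operator.
Theorem \ref{thm: main} is deduced in \S\ref{sec: irred}, and the combinatorial statements in \S\ref{sec: ladders}.

Apart from \cite{LT}, the closest earlier work is \cite{CH}. It proves the conjecture of \cite{LT} that the irreducibility of $\pi\sdp\sigma$ is independent of $\sigma$
as long as $\supp\pi\cap S_\sigma=\emptyset$. Results for Speh representations and non-supercuspidal $\sigma$ can be found in \cite{At,BS}.
The idea of testing irreducibility by the vanishing of a sum formula is Jantzen's \cite{Ja}. For Jantzen filtrations in $p$-adic and related settings see \cite{Ro,FH,Dr,Ci}.
The use of orders of poles together with irreducibility of socles, and the removal of an extremal segment, are borrowed from \cite{KKKO,LM16,LM18}.
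Theorem \ref{thm: main} is in the spirit of the Berenstein--Zelevinsky conjecture on quasi-commuting elements of the dual canonical basis,
to which Leclerc found counterexamples \cite{Le}. Our proofs use neither Hecke algebras nor geometry.

\subsection{General notation}
We keep the notation of \cite{LT}, and our references are to its arXiv version.
The class of $\Pi$ in the Grothendieck group is denoted by $\JH(\Pi)$, or just by $\Pi$, and $\le$ is the usual order on classes.
A representation is \emph{SI} if its socle is irreducible and occurs once in its Jordan--H\"older series.
A non-zero subrepresentation of an SI representation is SI, with the same socle.
For a statement $P$ we put $\delta(P)=1$ if $P$ holds and $\delta(P)=0$ otherwise.

\section{The general linear group}\label{sec: GL}

\subsection{Zelevinsky classification}
The facts in this subsection are from \cite{Ze}; see also \cite[\S2]{LT}.
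We write $\pi[s]$ for the twist of $\pi$ by $|\det|^s$ and $\expo(\pi)$ for its exponent.
Every segment has the form
\[
\Delta=(u,v):=\{\rho[u+\tfrac12],\rho[u+\tfrac32],\dots,\rho[v-\tfrac12]\}
\]
with $\rho$ unitary supercuspidal, and then $\expo(\Delta)=(u+v)/2$. We suppress $\rho$ from the notation.
We write $x_{u,v}=x_\Delta$, $x_{u,u}=1$ and $\partial_{u,v}=\partial_\Delta=\partial/\partial x_\Delta$.
On a self-dual line we have $\tilde\rho=\rho$, the endpoints range over $\Z$ or over $\Z+\frac12$, and $\tilde\Delta=(-v,-u)$.

Put $r(\Delta,\Delta')=\delta(\lshft{\Delta}{}'\prec\Delta)$. For $\Delta=(u,v)$ and $\Delta'=(u',v')$ on the same line,
\[
\Delta\prec\Delta'\iff u<u'\le v<v',\qquad r(\Delta,\Delta')=1\iff u'\le u<v'\le v.
\]
The union and the intersection of linked segments are obtained by exchanging their ends. Hence
\begin{equation}\label{eq: between}
\expo(\Delta)<\expo(\Gamma)<\expo(\Delta')\quad\text{if $\Delta\prec\Delta'$ and $\Gamma$ is $\Delta\cup\Delta'$ or $\Delta\cap\Delta'\ne\emptyset$.}
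\end{equation}
Write $\n\trianglelefteq\m$ if $\n$ is obtained from $\m$ by repeatedly replacing two linked segments with their union and intersection.
The standard module $\std\m$ has class $x^\m$ and is SI with socle $Z(\m)$. We have
\begin{equation}\label{eq: triang}
Z(\m)=\sum_{\n\trianglelefteq\m}c_\n x^\n,\qquad c_\m=1.
\end{equation}
Moreover $Z(\m_1+\m_2)\le Z(\m_1)\times Z(\m_2)$. If no segment of $\m_1$ precedes a segment of $\m_2$ then
$Z(\m_1+\m_2)\hookrightarrow Z(\m_1)\times Z(\m_2)$, with equality if no segment of $\m_1$ is linked to a segment of $\m_2$.
The Jacquet functors give a ring homomorphism $m^*:\Gr\to\Gr\otimes\Gr$ with
\[
m^*(x_{u,v})=\sum_{u\le p\le v}x_{u,p}\otimes x_{p,v}.
\]
Subscripts as in $\m_{>c}$, $\m_{=0}$ or $\m_{[-c,c]}$ select segments according to their exponents.

\subsection{Two properties of the polynomial $Z(\m)$}

\begin{lemma}\label{lem: lead}
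Let $\Delta$ be a segment of $\m$ of maximal exponent, and let $k$ be its multiplicity.
Then $Z(\m)$ has degree $k$ in $x_\Delta$, and the coefficient of $x_\Delta^k$ is $Z(\m-k\Delta)$.
\end{lemma}

\begin{proof}
Put $\pi=Z(\m)$ and $\pi'=Z(\m-k\Delta)$. By \eqref{eq: between} and \eqref{eq: triang}, both are polynomials in the $x_\Gamma$ with $\expo(\Gamma)\le\expo(\Delta)$,
of degree at most $k$ and $0$ in $x_\Delta$ respectively.
For a polynomial $g$ in these variables, let $m^*_k(g)$ be the part of $m^*(g)$ in which the first factor has the cuspidal datum of $Z(\Delta)^{\times k}$.
A proper initial part of any such $\Gamma$ has exponent less than $\expo(\Delta)$, and a multisegment whose segments have equal exponents is determined by its cuspidal datum.
Therefore $m^*_k(g)=x_\Delta^k\otimes\partial_\Delta^kg/k!$.
The embedding $\pi\hookrightarrow Z(\Delta)^{\times k}\times\pi'$ and Frobenius reciprocity now give
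\[
x_\Delta^k\otimes\pi'\le m^*_k(\pi)\le m^*_k(x_\Delta^k\pi')=x_\Delta^k\otimes\pi'.\qedhere
\]
\end{proof}

For an endpoint $a\ge0$ on a self-dual line, let $\m^{(a)}$ be the part of $\m$ that lies in
\[
\Sigma_a=\{(u,v):-a\le u\le a<v\}.
\]

\begin{lemma}\label{lem: perm}
Let $\m$ be supported on a self-dual line and suppose that $\m^{(a)}$ is a ladder. Then $f=Z(\m)$ satisfies
\[
(\partial_{u,v}\partial_{u',v'}+\partial_{u,v'}\partial_{u',v})f=0\qquad\text{for all }(u,v),(u',v')\in\Sigma_a.
\]
\end{lemma}

\begin{proof}
Let $d_p$ be the derivation with $d_px_{u,v}=\delta(u=p)x_{p+1,v}$ for $u<v$.
Since $x_{p,p+1}\otimes d_pg$ is a homogeneous component of $m^*(g)$, the map $d_p$ preserves the order $\le$. We claim that
\begin{equation}\label{eq: words}
d_a^2d_{p_1}\cdots d_{p_j}f=0\qquad\text{for all $j\ge0$ and }p_1,\dots,p_j\ge-a.
\end{equation}
Write $\m=\m^{(a)}+\m'+\m''$, where $\m''$ consists of the segments with $u<-a$.
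As $0\le f\le Z(\m^{(a)})x^{\m'}x^{\m''}$, it suffices to prove \eqref{eq: words} for this product.
Its last factor is killed by every $d_p$ with $p\ge-a$. No segment of $\m'$ contains $(a,a+1)$, so $d_a$ kills all iterated derivatives of the middle factor.
Finally, $d_p$ takes a ladder representation to a ladder representation or to $0$ \cite{KL},
and $d_a^2$ kills every ladder representation because the beginnings of a ladder are distinct. This proves \eqref{eq: words}.

Now view $f$ as a function of the upper unitriangular matrix $x=(x_{u,v})$, with indices in a large finite interval.
Then $f((1+te_{p,p+1})x)=(\exp(td_p)f)(x)$, where $e_{p,p+1}$ is the matrix unit.
Let $h$ belong to the group generated by the matrices $1+te_{p,p+1}$ with $p\ge-a$.
By \eqref{eq: words}, $d_a^2$ kills the function $x\mapsto f(hx)$. Hence
\[
t\mapsto f\big(h(1+te_{a,a+1})h^{-1}x\big)=f(x+t\xi\zeta)
\]
is affine, where $\xi$ is column $a$ of $h$ and $\zeta$ is row $a+1$ of $h^{-1}x$.
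Fix $x$ and take $h$ block diagonal with respect to the indices $\le a$ and $>a$.
Then $\xi$ can be any vector supported in $[-a,a]$ with $\xi_a=1$, and independently $\zeta$ can be any vector supported in the indices $>a$ with $\zeta_{a+1}=1$.
By homogeneity, $(\sum_{(u,v)\in\Sigma_a}\xi_u\zeta_v\partial_{u,v})^2f=0$ for all $\xi$ and $\zeta$. The lemma follows by comparing coefficients.
\end{proof}

\section{Classical groups}\label{sec: classical}

\subsection{}
Let $G_n$, $n\ge0$, be the isometry groups of a Witt tower as in \cite[\S3]{LT}. Let $\Irr G$ be the set of their irreducible representations
and $\Gr^G$ the sum of their Grothendieck groups. In $\Gr^G$ we have
\begin{equation}\label{eq: flip}
\pi\sdp\tau=\tilde\pi\sdp\tau,
\end{equation}
so $\Gr^G$ is an $\bar\Gr$-module. The Jacquet functors give a map $\mu^*:\Gr^G\to\Gr\otimes\Gr^G$, which satisfies Tadi\'c's formula
$\mu^*(\pi\sdp\tau)=M^*(\pi)\sdp\mu^*(\tau)$. Here $M^*$ is the ring homomorphism given by
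\begin{equation}\label{eq: M*}
M^*(\pi)=\sum\alpha\times\tilde\gamma\otimes\beta\qquad\text{if }(m^*\otimes1)m^*(\pi)=\sum\alpha\otimes\beta\otimes\gamma.
\end{equation}

\begin{lemma}\label{lem: MVW}
Let $\pi\in\Irr\GL$ and $\tau\in\Irr G$. If $\pi\sdp\tau$ is SI and its socle embeds in $\tilde\pi\sdp\tau$, then $\pi\sdp\tau$ is irreducible.
\end{lemma}

\begin{proof}
The contragredient, composed with the involution of \cite[Chapitre 4, II.1]{MVW}, is an exact contravariant functor which fixes every irreducible representation
and takes $\tilde\pi\sdp\tau$ to $\pi\sdp\tau$. So $\pi\sdp\tau$ maps onto its socle. By multiplicity one the kernel does not contain the socle, and hence it is zero.
\end{proof}

\subsection{Classification}\label{sec: classif}
Recall that $\theta\in\Irr G$ is \emph{cotempered} if $\expo(\alpha)\le0$ for every irreducible $\alpha\otimes\beta\le\mu^*(\theta)$.
We use the Zelevinsky classification of Hanzer and Mui\'c, as stated in \cite[Theorem 3.7]{LT} and the discussion following it.
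If $\n=\n_{>0}$ and $\theta$ is cotempered, then $\std\n\sdp\theta$ is SI. Its socle is denoted by $Z(\n;\theta)$.
Every element of $\Irr G$ arises from a unique pair $(\n,\theta)$, and the classes of the $\std\n\sdp\theta$ form a basis of $\Gr^G$.

Now let $\sigma\in\Irr G$ be supercuspidal and suppose that $\supp\m\cap S_\sigma=\emptyset$. Then the following hold.
\begin{enumerate}
\item[(a)] $Z(\Delta)\sdp\sigma$ is irreducible for every segment $\Delta$ of $\m$ \cite[Theorem 3.10]{LT}.
\item[(b)] $Z(\m_{=0})\sdp\sigma$ is irreducible and cotempered \cite[Corollary 3.11]{LT}. Consequently
\[
\std{\m;\sigma}:=\std{\m_{>0}+\tilde\m_{>0}}\times Z(\m_{=0})\sdp\sigma\simeq\std{\tilde\m;\sigma}
\]
is SI.
\item[(c)] If $Z(\m)\sdp\sigma$ is irreducible then it embeds in $\std{\m;\sigma}$ \cite[Corollary 3.9]{LT}.
\end{enumerate}
Let $\Gr_\sigma\subset\Gr$ be the subring generated by the $x_\Delta$ with $\Delta\cap S_\sigma=\emptyset$, and let $\bar\Gr_\sigma$ be its image in $\bar\Gr$.
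Since $\tilde S_\sigma=S_\sigma$, the map $D$ takes $\Gr_\sigma$ to $\bar\Gr_\sigma$.
The cuspidal datum of $Z(\m_{=0})\sdp\sigma$ determines $\m_{=0}+\tilde\m_{=0}$.
Hence distinct monomials $\bar x^\m\in\bar\Gr_\sigma$ give distinct basis elements $\std{\m;\sigma}$, and
\begin{equation}\label{eq: inj}
\text{the map $\bar\Gr_\sigma\to\Gr^G$, $g\mapsto g\sdp\sigma$, is injective.}
\end{equation}

\section{A reducibility result}\label{sec: red}

The case $c=0$ of the next theorem contains the first part of Theorem \ref{thm: local}. The proof is a variation on that of \cite[Lemma 6.7]{LT}.

\begin{theorem}\label{thm: red}
Let $\pi=Z(\m)$, $\tau\in\Irr G$ and $c\ge0$. If $Z(\m_{>c})\times Z(\tilde\m_{>c})$ or $Z(\m_{[-c,c]})\sdp\tau$ is reducible, then $\pi\sdp\tau$ is reducible.
\end{theorem}

\begin{proof}
Give an irreducible $\alpha\otimes\beta$ in $\Gr\otimes\Gr$ or $\Gr\otimes\Gr^G$ the weight
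\[
\big((\expo(\alpha)-c)\deg\alpha,\ -\deg\alpha\big)\in\R^2,
\]
and order $\R^2$ lexicographically. For a class $X>0$ let $\tp X$ be the sum of its terms of maximal weight.
Weights add under induction, so $\tp$ is multiplicative.

The terms of $M^*(x_{u,v})$ are $x_{u,p}\tilde x_{p',v}\otimes x_{p,p'}$ with $u\le p\le p'\le v$.
Up to a positive factor, the first coordinate of the weight of this term is
\[
\tfrac12(p^2-u^2+p'^2-v^2)-c(p-u+v-p').
\]
This is strictly convex in $(p,p')$, so it can be maximal only at the vertices $(v,v)$, $(u,u)$, $(u,v)$ of the triangle.
Its values there are $v-u$ times $\expo(\Delta)-c$, $-\expo(\Delta)-c$ and $0$, where $\Delta=(u,v)$. Thus
\begin{equation}\label{eq: topseg}
\tp M^*(x_\Delta)=\begin{cases}x_\Delta\otimes\one&\text{if }\expo(\Delta)>c,\\ x_{\tilde\Delta}\otimes\one&\text{if }\expo(\Delta)<-c,\\ \one\otimes x_\Delta&\text{otherwise.}\end{cases}
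\end{equation}

We claim that $\tp\mu^*(\Pi)$ is irreducible for every $\Pi=Z(\n;\theta)\in\Irr G$. Put $\theta'=Z(\n_{\le c};\theta)$.
Since $\theta$ is cotempered, $\tp\mu^*(\theta)=\one\otimes\theta$. By \eqref{eq: topseg} we get $\tp\mu^*(\theta')=\one\otimes\theta'$, and then
\[
\tp\mu^*(\std{\n_{>c}}\sdp\theta')=\std{\n_{>c}}\otimes\theta'.
\]
Each constituent $\alpha$ of $\std{\n_{>c}}$ contributes at least $\alpha\otimes\theta'$ to this, hence exactly $\alpha\otimes\theta'$.
As $\Pi\hookrightarrow Z(\n_{>c})\sdp\theta'$, Frobenius reciprocity gives $\tp\mu^*(\Pi)=Z(\n_{>c})\otimes\theta'$. This proves the claim.

Finally, $\pi\hookrightarrow Z(\m_{>c})\times Z(\m_{[-c,c]})\times Z(\m_{<-c})$, so by \eqref{eq: M*}
\[
X:=Z(\m_{>c})\times Z(\tilde\m_{>c})\otimes Z(\m_{[-c,c]})\le M^*(\pi).
\]
By \eqref{eq: topseg}, $X$ has the weight of $\tp M^*(x^\m)$. Hence $X\le\tp M^*(\pi)$ and
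\begin{equation}\label{eq: topbound}
X\sdp\tp\mu^*(\tau)\le\tp\mu^*(\pi\sdp\tau).
\end{equation}
If $\pi\sdp\tau$ is irreducible then so is the left-hand side. In particular $Z(\m_{>c})\times Z(\tilde\m_{>c})$ is irreducible.
If $\tau$ is cotempered then $\tp\mu^*(\tau)=\one\otimes\tau$, and $Z(\m_{[-c,c]})\sdp\tau$ is irreducible as well.
\end{proof}

\noindent\emph{Convention.} In Theorem \ref{thm: red}, the alternative concerning $Z(\m_{[-c,c]})\sdp\tau$ is asserted for cotempered $\tau$ only,
and we will apply it only to supercuspidal $\tau$. For a general $\tau=Z(\n;\theta)$, \eqref{eq: topbound} gives the same assertion
for $Z(\m_{[-c,c]})\sdp Z(\n_{\le c};\theta)$ instead.

\section{A sum formula}\label{sec: sum}

\emph{From now on $\sigma\in\Irr G$ is a fixed supercuspidal representation.}

\subsection{The index of an operator}
Let $q$ be the cardinality of the residue field of $E$. Let $\OO$ be the local ring of $\C[q^{\pm s}]$ at $s=0$, with uniformizer $\varpi$ and fraction field $\KK$.
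A \emph{family} is a smooth representation $\Lambda$ over $\OO$ such that the invariants under each compact open subgroup are free of finite rank
and $\Lambda_0=\Lambda/\varpi\Lambda$ has finite length. Examples are $\pi[s]\sdp\sigma$ and $\pi[-s]\times\pi'[s]$.
By Nakayama's lemma, a family is finitely generated as a representation.

Let $A:\Lambda\otimes\KK\to\Lambda'\otimes\KK$ be an isomorphism of representations. Its \emph{order of pole} $N=N(A)$ is the least integer such that
$\varpi^NA\Lambda\subset\Lambda'$. The quotient $C(A)=\Lambda'/\varpi^NA\Lambda$ is killed by a power of $\varpi$, so it has finite length.
The snake lemma for multiplication by $\varpi$ shows that $\JH(\Lambda_0)=\JH(\Lambda'_0)$. We define
\[
\ind A=\JH(C(A))-N\cdot\JH(\Lambda'_0).
\]
Using a larger integer in place of $N$ gives the same class. It follows that $\ind$ is additive under composition and in short exact sequences of families,
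and that it commutes with parabolic induction. The order of pole is subadditive under composition, and it does not increase on passing to subquotient families.

\begin{lemma}\label{lem: index}
The class $\ind A+N(A)\Lambda'_0$ is $\ge0$. If it is zero then $\Lambda_0\simeq\Lambda'_0$.
If $\Lambda'_0$ is SI, then the socle of $\Lambda'_0$ does not occur in it. In particular, $\ind A=-N(A)\Lambda'_0$ if $\Lambda'_0$ is irreducible.
\end{lemma}

\begin{proof}
The class in question is that of $C=C(A)$, which gives the first two assertions.
By the minimality of $N(A)$, $C/\varpi C$ is a proper quotient of $\Lambda'_0$. Each $\varpi^iC/\varpi^{i+1}C$ is a quotient of $C/\varpi C$. The rest follows.
\end{proof}

\subsection{Intertwining operators}
For representations $\pi,\pi'$ of general linear groups, not necessarily irreducible, consider the standard unnormalized intertwining operators
\[
R(\pi,\pi'):\pi[-s]\times\pi'[s]\to\pi'[s]\times\pi[-s],\qquad K(\pi):\tilde\pi[-s]\sdp\sigma\to\pi[s]\sdp\sigma.
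\]
We use their basic properties from \cite[\S IV]{Wa}. (For orthogonal groups, restrict to the identity component.)
They are defined and invertible over $\KK$, they are functorial in $\pi$ and $\pi'$, and they factor along reduced decompositions.
For irreducible inducing data, the composite with the operator in the opposite direction (in which $s$ is replaced by $-s$) is a scalar.
If the inducing data are embedded in products of supercuspidal representations, this scalar is the product of the corresponding rank one scalars.

Put $B(\pi,\pi')=\ind R(\pi,\pi')$ and $J(\pi)=\ind K(\pi)$. By functoriality we obtain a bilinear map $B:\Gr\times\Gr\to\Gr$ and a linear map $J:\Gr\to\Gr^G$.
The factorization of $R$ shows that $B$ is a derivation in each variable. With the twists omitted, $K(\pi_1\times\pi_2)$ factors as
\[
\tilde\pi_2\times\tilde\pi_1\sdp\sigma\to\tilde\pi_2\times\pi_1\sdp\sigma\to\pi_1\times\tilde\pi_2\sdp\sigma\to\pi_1\times\pi_2\sdp\sigma.
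\]
In view of \eqref{eq: flip}, this gives
\begin{equation}\label{eq: Leibniz}
J(\pi_1\times\pi_2)=\pi_2\sdp J(\pi_1)+B(\tilde\pi_2,\pi_1)\sdp\sigma+\pi_1\sdp J(\pi_2).
\end{equation}
Since the composite of the two opposite operators is a scalar, we also have
\begin{equation}\label{eq: Jtilde}
J(\pi)+J(\tilde\pi)\in\Z\cdot(\pi\sdp\sigma),\qquad\pi\in\Irr\GL.
\end{equation}

Let $N(\Delta,\Delta')$ and $N(\Delta)$ be the orders of pole of $R(Z(\Delta),Z(\Delta'))$ and $K(Z(\Delta))$.
The next lemma is standard (cf.\ \cite[\S IV.1]{Wa} and \cite[\S7]{Dat}), but we include the argument.

\begin{lemma}\label{lem: holo}
We have $N(\Delta,\Delta')=0$ if $r(\Delta,\Delta')=0$, and $N(\Delta)=0$ if $r(\tilde\Delta,\Delta)=0$.
For supercuspidal $\rho\notin S_\sigma$ we have $N(\{\rho\})=\delta(\tilde\rho=\rho)$.
\end{lemma}

\begin{proof}
By Frobenius reciprocity, the operator corresponds to a map $\phi:X\otimes\KK\to W\otimes\KK$, where $X$ is a Jacquet module of the source
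and $W$ is the inducing family of the target. Its order of pole is the least $N$ with $\varpi^N\phi(X)\subset W$.
Let $X^\circ\subset X$ be the contribution of the open orbit in the geometric lemma. Then $\phi(X^\circ)=W$, so $N\ge0$.

The Bernstein center of the general linear factors acts on $W$ by an $\OO$-valued character $\chi$,
and on the contributions of the other orbits by characters $\chi_i$.
For any elements $z_i$ of the center, $\prod(z_i-\chi_i(z_i))$ maps $X$ into $X^\circ$.
Hence $N$ is at most the valuation of $\prod(\chi(z_i)-\chi_i(z_i))$.
In particular, $N=0$ unless some other orbit gives the same cuspidal datum as $W$ at $s=0$.

For $R(Z(\Delta),Z(\Delta'))$, such a coincidence means that $\Delta'$ is the disjoint union of an initial part of $\Delta'$ and a non-empty initial part of $\Delta$.
This forces $r(\Delta,\Delta')=1$. For $K(Z(\Delta))$, \eqref{eq: M*} leads to the same condition on the pair $(\tilde\Delta,\Delta)$.

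It remains to treat $\Delta=\{\rho\}$ with $\tilde\rho=\rho\notin S_\sigma$. Only the closed orbit contributes to $X/X^\circ$.
Taking for $z_1$ a uniformizer of $E$, viewed as a scalar matrix, we get $N\le1$.
If $N$ were $0$, the value of $K(\rho)$ at $s=0$ would be an endomorphism of $\rho\sdp\sigma$ which takes some function vanishing at the identity
to one that does not vanish there. This contradicts Schur's lemma.
\end{proof}

\subsection{The case of segments}
For supercuspidal $\rho,\rho'$ put
\[
\langle\rho,\rho'\rangle=2\delta(\rho'=\rho)-\delta(\rho'=\rho[1])-\delta(\rho'=\rho[-1]).
\]
By the formula for the Plancherel measure \cite{Sh}, this is the order of pole of the rank one scalar attached to $\rho\times\rho'$.
Extend the pairing to segments by summing over their elements. On a common line the sum telescopes:
\[
\langle(u,v),(u',v')\rangle=\delta(u=u')+\delta(v=v')-\delta(u=v')-\delta(v=u').
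\]
Taking the index of the composite of the two opposite operators, we get
\begin{equation}\label{eq: Bsym}
B(x_\Delta,x_{\Delta'})+B(x_{\Delta'},x_\Delta)=-\langle\Delta,\Delta'\rangle\,x_\Delta x_{\Delta'}.
\end{equation}

\begin{lemma}\label{lem: B}
If $\Delta$ and $\Delta'$ are unlinked then $N(\Delta,\Delta')=r(\Delta,\Delta')$. For any two segments,
\[
B(x_\Delta,x_{\Delta'})=\epsilon(\Delta,\Delta')\,x_{\Delta\cup\Delta'}x_{\Delta\cap\Delta'}+\big(\delta(\Delta'\prec\Delta)-r(\Delta,\Delta')\big)x_\Delta x_{\Delta'}.
\]
\end{lemma}

\begin{proof}
Suppose that the segments are unlinked. Then $B(x_\Delta,x_{\Delta'})=-N(\Delta,\Delta')x_\Delta x_{\Delta'}$ by Lemma \ref{lem: index}, and \eqref{eq: Bsym} gives
\[
N(\Delta,\Delta')+N(\Delta',\Delta)=\langle\Delta,\Delta'\rangle=r(\Delta,\Delta')+r(\Delta',\Delta).
\]
If $\Delta=\Delta'$ we are done. Otherwise at most one term on the right is non-zero, and we conclude by Lemma \ref{lem: holo}.

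Suppose now that $\Delta=(u,v)\prec\Delta'=(u',v')$, and put $Y=x_{\Delta\cup\Delta'}x_{\Delta\cap\Delta'}$.
The representation $Z(\Delta')\times Z(\Delta)$ is SI of length two with quotient $Y$, and it is not isomorphic to $Z(\Delta)\times Z(\Delta')$.
Since $N(\Delta,\Delta')=0$, Lemma \ref{lem: index} gives $B(x_\Delta,x_{\Delta'})=lY$ for some $l\ge1$. By \eqref{eq: Bsym},
\[
B(x_{\Delta'},x_\Delta)=-lY+\delta(v=u')x_\Delta x_{\Delta'}.
\]
Both formulas are the asserted ones if $l=1$. The positivity in Lemma \ref{lem: index} gives $l\le N(\Delta',\Delta)+\delta(v=u')$.
If $v=u'$ then $N(\Delta',\Delta)=0$ by Lemma \ref{lem: holo}. If $u'<v$ then $Z(\Delta)\hookrightarrow Z((u,u'))\times Z((u',v))$, and so
\[
N(\Delta',\Delta)\le N(\Delta',(u,u'))+N(\Delta',(u',v))=0+1.
\]
In both cases $l=1$.
\end{proof}

Up to its symmetric part, $B$ is the familiar Poisson bracket on functions of a unitriangular matrix.

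\begin{lemma}\label{lem: J}
If $\Delta\cap S_\sigma=\emptyset$ then $J(x_\Delta)=-r(\tilde\Delta,\Delta)\,x_\Delta\sdp\sigma$.
\end{lemma}

\begin{proof}
By \S\ref{sec: classif}(a) and Lemma \ref{lem: index}, we have to show that $N(\Delta)=r(\tilde\Delta,\Delta)$.
By Lemma \ref{lem: holo} we may assume that $r(\tilde\Delta,\Delta)=1$. Then $\Delta=(u,v)$ lies on a self-dual line and $u<0<v$.
Computing the order of pole of the composite of $K(Z(\Delta))$ with the opposite operator from the rank one scalars, we find
\begin{align*}
N(\Delta)+N(\tilde\Delta)&=\sum_{\rho\in\Delta}2\delta(\tilde\rho=\rho)+\sum_{\rho,\rho'\in\Delta,\ \rho<\rho'}\langle\tilde\rho,\rho'\rangle\\
&=\tfrac12\langle\tilde\Delta,\Delta\rangle+\sum_{\rho\in\Delta}\big(2\delta(\tilde\rho=\rho)-\tfrac12\langle\tilde\rho,\rho\rangle\big).
\end{align*}
The first term is $\delta(\tilde\Delta=\Delta)$. In the last sum, an element of exponent $0$ contributes $1$, one of exponent $\pm\frac12$ contributes $\frac12$,
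and the others contribute $0$. As $u<0<v$, the sum is $1$.
If $\tilde\Delta=\Delta$ we get $2N(\Delta)=2$. Otherwise $r(\Delta,\tilde\Delta)=0$, so $N(\tilde\Delta)=0$ and again $N(\Delta)=1$.
\end{proof}

\begin{theorem}\label{thm: sum}
For every $f\in\Gr_\sigma$ we have $J(f)=D(f)\sdp\sigma$.
\end{theorem}

\begin{proof}
Let $\n=\Delta_1+\dots+\Delta_k$. By \eqref{eq: Leibniz} and the derivation property of $B$,
\[
J(x^\n)=\sum_ix^{\n-\Delta_i}\sdp J(x_{\Delta_i})+\sum_{i<j}x^{\n-\Delta_i-\Delta_j}B(x_{\tilde\Delta_i},x_{\Delta_j})\sdp\sigma.
\]
Substituting Lemmas \ref{lem: B} and \ref{lem: J} gives \eqref{eq: D}.
\end{proof}

\section{An irreducibility criterion}\label{sec: irred}

In this section $\pi=Z(\m)$ and $\supp\pi\cap S_\sigma=\emptyset$.
By Theorem \ref{thm: sum} and \eqref{eq: inj}, $\pi$ is harmonic if and only if $J(\pi)$ is an integer multiple of $\pi\sdp\sigma$.
In particular, by \eqref{eq: Jtilde}, $\pi$ is harmonic if and only if $\tilde\pi$ is.

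\subsection{}

\begin{proposition}\label{prop: SI}
The representation $\pi\sdp\sigma$ is irreducible if and only if it is SI and $\pi$ is harmonic.
\end{proposition}

\begin{proof}
Necessity follows from the last assertion of Lemma \ref{lem: index}.
Conversely, if the two conditions hold, then $J(\pi)+N(K(\pi))\,\pi\sdp\sigma$ is a multiple of $\pi\sdp\sigma$ in which the socle does not occur.
It is therefore zero, and $\tilde\pi\sdp\sigma\simeq\pi\sdp\sigma$ by Lemma \ref{lem: index}. Now apply Lemma \ref{lem: MVW}.
\end{proof}

The next lemma will allow us to derive the first condition from the second by induction.

\begin{lemma}\label{lem: descent}
Let $\Delta$ be a segment of $\m$, of multiplicity $k$, such that $\expo(\Delta)\ge|\expo(\Delta')|$ for all segments $\Delta'$ of $\m$.
Suppose that $\tilde\Delta$ does not occur in $\m$. If $\pi$ is harmonic then so is $\pi'=Z(\m-k\Delta)$.
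\end{lemma}

\begin{proof}
Let $\n=\sum\Delta_i\trianglelefteq\m$. By \eqref{eq: between}, we have $|\expo(\Delta_i)|\le\expo(\Delta)$ for all $i$,
the segment $\tilde\Delta$ does not occur in $\n$, and $\Delta$ occurs at most $k$ times.
For the same reason, if $\tilde\Delta_i$ and $\Delta_j$ are linked then their union and intersection differ from $\Delta$ and $\tilde\Delta$.
So $\bar x_\Delta^k$ divides $\bar x^{\n_{ij}}$ precisely when $\n=k\Delta+\n'$ and both $\Delta_i$ and $\Delta_j$ belong to $\n'$.

Next, either of the relations $\lshft\Delta\prec\tilde\Delta_i$ and $\Delta\prec\tilde\Delta_i$ implies that $\tilde\Delta_i=\Delta$ or $\expo(\tilde\Delta_i)>\expo(\Delta)$,
and both are impossible. The conditions defining $\kappa$ are symmetric in $i$ and $j$, so $\kappa(k\Delta+\n')=\kappa(\n')$.

By Lemma \ref{lem: lead}, the coefficients of $\bar x_\Delta^k$ in $D\pi$ and in $\bar\pi$ are therefore $D\pi'$ and $\bar\pi'$. The lemma follows.
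\end{proof}

\begin{theorem}\label{thm: general}
Let $c\ge0$ be such that $\m_{>c}$ and $\tilde\m_{>c}$ have no segment in common.
Then $\pi\sdp\sigma$ is irreducible if and only if $\pi$ is harmonic and $Z(\m_{[-c,c]})\sdp\sigma$ is irreducible.
\end{theorem}

\begin{proof}
The conditions are necessary by Proposition \ref{prop: SI} and Theorem \ref{thm: red}.
We prove sufficiency by induction on $\deg\pi$. There is nothing to prove if $\m=\m_{[-c,c]}$.
Otherwise choose a segment $\Delta$ of $\m$ with $|\expo(\Delta)|$ maximal.
Neither the hypotheses nor the conclusion change when $\pi$ is replaced by $\tilde\pi$, so we may assume that $\expo(\Delta)>c$.
Then $\tilde\Delta$ does not occur in $\m$.

Write $\m=k\Delta+\m'$, where $\Delta$ does not occur in $\m'$. By Lemma \ref{lem: descent} and the induction hypothesis, $Z(\m')\sdp\sigma$ is irreducible.
Since $\Delta$ precedes no segment of $\m'+\tilde\m'$, \S\ref{sec: classif}(c) gives
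\[
\pi\sdp\sigma\hookrightarrow Z(\Delta)^{\times k}\times Z(\m')\sdp\sigma\hookrightarrow Z(\Delta)^{\times k}\sdp\std{\m';\sigma}=\std{\m;\sigma}.
\]
Thus $\pi\sdp\sigma$ is SI, and it is irreducible by Proposition \ref{prop: SI}.
\end{proof}

Theorem \ref{thm: main} follows from Proposition \ref{prop: SI} and the case $c=0$, because $Z(\m_{=0})\sdp\sigma$ is irreducible by \S\ref{sec: classif}(b).

\begin{remark}
If $\pi$ is harmonic then $D\pi=-\kappa(\m)\bar\pi$. Indeed, the quantity $\sum_i\expo(\Delta_i)^2\deg\Delta_i$ depends only on $\bar x^\n$.
By \eqref{eq: between} and convexity, it strictly decreases when two linked segments are replaced by their union and intersection.
So the coefficients of $\bar x^\m$ in $\bar\pi$ and $D\pi$ are $1$ and $-\kappa(\m)$.
If $\pi=\pi_+$, then for all $\n\trianglelefteq\m$ we have $\kappa(\n)=0$ and $\Delta_j\not\prec\tilde\Delta_i$. This gives the form \eqref{eq: positive} of the criterion.
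\end{remark}

\subsection{}
We turn to multisegments with common segments.

\begin{remark}\label{rem: Leclerc}
By \eqref{eq: Jtilde} and the previous remark's computation of the coefficient of $\bar x^\m$, every $\pi$ with $\tilde\pi=\pi$ is harmonic.
Take $\pi_1\in\Irr\GL$ with $\pi_1\times\pi_1$ reducible \cite{Le}, twisted so that all exponents in its support are large.
Then $\pi=\pi_1\times\tilde\pi_1$ is irreducible and harmonic, but $\pi\sdp\sigma$ is reducible by \eqref{eq: flip}.
\end{remark}

In this example $\pi_+\times\tilde\pi_+$ is reducible. When it is irreducible, the argument of \cite[Lemma 6.9]{LT} gives the following.

\begin{proposition}\label{prop: halves}
Suppose that $\pi_+\times\tilde\pi_+$ is irreducible and that $Z(\m_{\le0})$ is harmonic.
Then $\pi\sdp\sigma$ is irreducible if and only if $\pi$ is harmonic. This is the case if $Z(\m_{\ge0})$ is also harmonic.
\end{proposition}

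\begin{proof}
By Theorem \ref{thm: main}, $Z(\m_{\le0})\sdp\sigma$ is irreducible, hence isomorphic to $Z(\tilde\m_{\ge0})\sdp\sigma$. Therefore
\[
\pi\sdp\sigma\hookrightarrow\pi_+\times Z(\m_{\le0})\sdp\sigma\hookrightarrow\pi_+\times\tilde\pi_+\times Z(\tilde\m_{=0})\sdp\sigma\hookrightarrow\std{\m;\sigma},
\]
and Proposition \ref{prop: SI} applies. If $Z(\m_{\ge0})$ is harmonic then in the same way $\tilde\pi\sdp\sigma\hookrightarrow\std{\m;\sigma}$,
and $\pi\sdp\sigma$ is irreducible by Lemma \ref{lem: MVW}.
\end{proof}

\section{Ladder conditions}\label{sec: ladders}

In this section all segments lie on one self-dual line.
The condition that $\m$ is locally a ladder says that $\m^{(a)}$ is a ladder whenever $\m$ has a segment $(-a,v)$ with $0\le a\le v$, and likewise for $\tilde\m$.
For $\Delta=(u,v)$ and $\Delta'=(u',v')$ we have
\begin{equation}\label{eq: eps}
\epsilon(\tilde\Delta,\Delta')=\begin{cases}1&\text{if }u+u'\le0,\ u+v'>0,\ u'+v>0,\\-1&\text{if }v+v'\ge0,\ u+v'<0,\ u'+v<0,\\0&\text{otherwise.}\end{cases}
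\end{equation}

\subsection{Proof of Theorem \ref{thm: local}}
In view of Theorem \ref{thm: red} and Proposition \ref{prop: halves}, it remains to prove the following statement and to apply it to $\m_{\ge0}$ and $\tilde\m_{\ge0}$.

\begin{proposition}
If $\m=\m_{\ge0}$ is locally a ladder then $f=Z(\m)$ is harmonic.
\end{proposition}

\begin{proof}
By \eqref{eq: between}, $f$ involves only segments of non-negative exponent. We first write $D$ explicitly on such polynomials.
If $\n=\n_{\ge0}$ then $\kappa(\n)=\sum_{a>0}k_a(k_a+1)/2$, where $k_a$ is the multiplicity of $(-a,a)$ in $\n$.
The value $-1$ does not occur in \eqref{eq: eps}. Label two segments of $\n$ so that $u\le u'$, and put $a=-u$.
Then the value is $1$ exactly when $(u',v')\in\Sigma_a$ and either $v>a$, or $v=a$ and $u'>-a$.
The union and the intersection are then $(-v,v')$ and $(u',a)$. Hence $Df$ is the image in $\bar\Gr$ of
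\begin{equation}\label{eq: Dpos}
\sum_{a\ge0}\Big(\tfrac12Q_{a,-a}+\sum_{-a<u\le a}Q_{a,u}\Big)f+\sum_{a>0}\Big(T_a\partial_{-a,a}-\tfrac12H_a(H_a+1)\Big)f,
\end{equation}
where $H_a=x_{-a,a}\partial_{-a,a}$ and
\[
Q_{a,u}=x_{u,a}\sum_{v,v'>a}x_{-v,v'}\,\partial_{-a,v}\partial_{u,v'},\qquad T_a=\sum_{-a<u\le a<v}x_{u,a}x_{-a,v}\,\partial_{u,v}.
\]

If no segment of $\m$ begins at $-a$, then $Q_{a,u}f=0$ by \eqref{eq: triang}. Otherwise $\m^{(a)}$ is a ladder.
By Lemma \ref{lem: perm}, $\partial_{-a,v}\partial_{u,v'}f$ is then antisymmetric in $v,v'$, whereas $\bar x_{-v,v'}$ is symmetric.
So the first sum in \eqref{eq: Dpos} has image zero.

Fix $a>0$ and write $y=x_{-a,a}$, $\partial=\partial_{-a,a}$, $T=T_a$, $H=H_a$. Let $k$ be the multiplicity of $\Gamma=(-a,a)$ in $\m$. It remains to show that
\begin{equation}\label{eq: goal}
\big(T\partial-\tfrac12H(H+1)\big)f=-\tfrac12k(k+1)f.
\end{equation}
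If $k=0$ then $f$ does not involve $y$, by \eqref{eq: between}, and both sides vanish. Assume that $k>0$, so that $\m^{(a)}$ is a ladder.

By Lemma \ref{lem: B}, the derivation $B(y,\cdot)$ equals $T-yH$ on polynomials in segments of non-negative exponent.
Let $\lad$ consist of one copy of $\Gamma$ and of the segments $(u_i,v_i)$ of $\m$ which $\Gamma$ precedes. These lie in $\m^{(a)}$, so $\lad$ is a ladder.
The class of a ladder representation is the minor of $(x_{u,v})$ whose rows and columns are its beginnings and ends \cite{LM14}. Hence
\[
Z(\lad)=y\det\big(x_{u_i,v_j}-x_{u_i,a}x_{-a,v_j}/y\big)_{i,j}.
\]
The derivation $T-yH$ kills the entries of this matrix and takes $y$ to $-y^2$.
It also kills $x_\Delta$ for every segment $\Delta\ne\Gamma$ of $\m-\lad$. So $g=Z(\lad)x^{\m-\lad}$ satisfies
\[
B(y,g)+kyg=0.
\]
Every constituent $\alpha$ of $g$ is a subquotient of $\std\m$. By Lemmas \ref{lem: holo} and \ref{lem: B},
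the order of pole of $R(Z(\Gamma),\alpha)$ is therefore at most $\sum_\Delta N(\Gamma,\Delta)=k$, the sum being over the segments of $\m$.
Thus $B(y,\alpha)+ky\alpha\ge0$ by Lemma \ref{lem: index}. These classes add up to zero, so each of them vanishes. Taking $\alpha=f$ we obtain
\[
Tf=y(H-k)f.
\]

The operator $T$ commutes with $y$ and $\partial$, and it kills its own coefficients. By Lemma \ref{lem: perm},
\[
0=T^2f=y^2(H-k+1)(H-k)f.
\]
On the other hand, $T\partial f=\partial Tf=(H+1)(H-k)f$.
The difference between the two sides of \eqref{eq: goal} is therefore $\frac12(H-k+1)(H-k)f=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: comb}}
If no segment of $\m_{>0}$ is linked to a segment of $\tilde\m_{>0}$, then $\pi_+\times\tilde\pi_+$ is irreducible.
So the conditions are sufficient by Theorem \ref{thm: local}. Conversely, suppose that $Z(\m)\sdp\sigma$ is irreducible. Then $f=Z(\m)$ is harmonic.

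Let $U$ and $V$ be the multisets of the numbers $-u$ and of the numbers $v$, as $(u,v)$ runs over the segments of $\m$. By hypothesis they are disjoint.
The variable $\bar x_{u,v}$ depends only on the unordered pair $\{-u,v\}$, and determines it.
Thus a partition of $U+V$ into pairs with non-negative sums gives a monomial in $\bar\Gr$, where pairs of sum zero contribute $1$.
The monomial determines the partition.

For $\n\trianglelefteq\m$, the monomial $\bar x^\n$ comes from a partition in which each pair joins $U$ to $V$.
The monomial $\bar x^{\n_{ij}}$ is obtained by replacing two pairs $\{-u,v\}$, $\{-u',v'\}$ with $\{-u,-u'\}$, $\{v,v'\}$.
Since $U$ and $V$ are disjoint, it differs from every $\bar x^{\n'}$ with $\n'\trianglelefteq\m$, and it determines $\{u,u'\}$, $\{v,v'\}$ and $\n-\Delta_i-\Delta_j$.
So harmonicity implies that
\begin{equation}\label{eq: split}
\epsilon(\tilde\Delta,\Delta')\,\partial_\Delta\partial_{\Delta'}f+\epsilon(\tilde\Gamma,\Gamma')\,\partial_\Gamma\partial_{\Gamma'}f=0
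\end{equation}
for all segments $\Delta=(u,v)$ and $\Delta'=(u',v')$, where $\Gamma=(u,v')$ and $\Gamma'=(u',v)$.
(The second term is omitted unless $\Gamma$ and $\Gamma'$ are both segments.)

Suppose that $\Delta$ occurs in $\m_{>0}$ and $\Delta'$ in $\m_{<0}$. Then $u+v>0>u'+v'$, so the second term in \eqref{eq: split} vanishes by \eqref{eq: eps}.
Since $\partial_\Delta\partial_{\Delta'}f\ne0$, the segments $\tilde\Delta$ and $\Delta'$ are unlinked, and hence so are $\Delta$ and $\tilde\Delta'$.

Now suppose that $\m$ has a segment $(-a,v_1)$ with $0\le a\le v_1$. Then $v_1>a$ by hypothesis, and we can write $\m^{(a)}=\sum_{i=1}^k(u_i,v_i)$ with $u_1=-a$.
For a permutation $w\in S_k$, let $\m_w$ be obtained from $\m$ by replacing $\m^{(a)}$ with $\sum(u_i,v_{w(i)})$.
Let $\gamma(w)$ be the constant term of $(\prod\partial_\Delta)f$, the product being over the segments of $\m_w$.
It is a positive multiple of the coefficient of $x^{\m_w}$ in $f$, so $\gamma(1)\ne0$.

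For two segments of $\Sigma_a$ of which one begins at $-a$, both signs in \eqref{eq: split} are $+1$.
Hence $\gamma(w\circ(1\,j))=-\gamma(w)$ for all $j>1$, and so $\gamma(w)=\operatorname{sgn}(w)\gamma(1)\ne0$ for all $w$.
It follows that the $u_i$ are distinct, and so are the $v_i$, since otherwise $\m_w=\m$ for some transposition $w$.
It also follows that $\m_w\trianglelefteq\m$ for all $w$, by \eqref{eq: triang}.
If $\m^{(a)}$ were not a ladder, we would have $u_i<u_j\le a<v_j<v_i$ for some $i,j$.
Then $\m$ would be obtained from $\m_{(i\,j)}$ by a union and intersection, contradicting $\m_{(i\,j)}\trianglelefteq\m$.
So $\m^{(a)}$ is a ladder. The same argument applies to $\tilde\m$, and the theorem is proved.

\begin{remark}
Without the assumption on the beginnings, Theorem \ref{thm: main} detects irreducible representations that the ladder condition misses.
Let $\m=(0,1)+(0,3)+(-1,2)$. It is not locally a ladder, because $\m^{(0)}=(0,1)+(0,3)$. We have
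\[
Z(\m)=x_{0,1}x_{0,3}x_{-1,2}-x_{0,1}x_{0,2}x_{-1,3},
\]
and $D$ takes each of the two monomials to $\bar x_{-1,2}\bar x_{-1,3}+\bar x_{0,1}^2\bar x_{-2,3}$.
Hence $Z(\m)\sdp\sigma$ is irreducible whenever $\supp\m\cap S_\sigma=\emptyset$, although $Z((0,1)+(0,3))\sdp\sigma$ is reducible.
\end{remark}

\end{document}
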